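\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\thi}{thick}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Kproj}{\mathcal{K}^{[-1,0]}(\proj\Lambda)}
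\newcommand{\con}[3]{#1\rightarrowtail #2\twoheadrightarrow #3}

\begin{document}

\title[A short proof of Garcia's theorem]{A short proof of Garcia's characterization of \lowercase{$g$}-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Garcia proved that a finite-dimensional algebra $\Lambda$ is $g$-finite exactly when every cotorsion pair in $\Kproj$ is complete, and exactly when $\Kproj$ has finitely many thick subcategories. We give a short proof over an arbitrary field. It rests on the fact that the quotients of the modules $H^0(X)$, for $X$ in a thick subcategory, already form a torsion class. When this class is functorially finite, it determines the thick subcategory and provides it with a projective generator. No degenerations, dg algebras or silting reductions are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

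In the $\tau$-tilting theory of T.~Adachi, O.~Iyama and I.~Reiten \cite{AIR}, the role of clusters is played by $2$-term silting complexes or, equivalently, by functorially finite torsion classes. The counterpart of finite cluster type is the following notion. Throughout, $\Lambda$ is a finite-dimensional algebra over an arbitrary field $\Bbbk$.

\begin{definition}\cite{DIJ}
The algebra $\Lambda$ is \textit{$g$-finite} if the number of basic $2$-term silting complexes over $\Lambda$, counted up to isomorphism, is finite.
\end{definition}

L.~Demonet, O.~Iyama and G.~Jasso characterized these algebras in terms of modules. Apart from textbook homological algebra, their theorem is the only result that we use without proof.

\begin{theorem}\cite[Theorem 3.8]{DIJ}, \cite[Theorems 2.7 and 3.2]{AIR}\label{DIJ}
The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is $g$-finite.
\item $\Mod\Lambda$ has finitely many functorially finite torsion classes.
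\item Every torsion class of $\Mod\Lambda$ is functorially finite.
\end{enumerate}
\end{theorem}

Starting from Theorem~\ref{DIJ}, M.~Garcia obtained a characterization inside the extriangulated category $\Kproj$ of projective presentations. This is the theorem we reprove.

\begin{theorem}\cite[Theorem 1.4]{Gar24}\label{main}
The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is $g$-finite.
\item $\Kproj$ has finitely many complete cotorsion pairs.
\item Every cotorsion pair of $\Kproj$ is complete.
\item $\Kproj$ has finitely many thick subcategories.
\end{enumerate}
\end{theorem}

Most of the work in \cite{Gar24} goes into $(1)\Rightarrow(4)$, and we know of no other proof of this implication. There, a presilting object is found in a given thick subcategory by combining the completeness of the $g$-vector fan, degenerations of complexes \cite{JSZ} and a passage to the algebraic closure of $\Bbbk$. One then proceeds by induction, using silting reduction \cite{IY}, dg algebras and $\tau$-tilting reduction \cite{Jas}.

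We obtain a generator in a single step. For a thick subcategory $\HH$, let $\T_\HH$ be the class of quotients of the modules $H^0(X)$ with $X\in\HH$. It is a torsion class (Proposition~\ref{key}). A functorially finite torsion class is generated by a split projective module, and such a module can be a quotient of $H^0(X)$ only by being a direct summand of it. This leads to the following statement, which holds for every $\Lambda$.

\begin{theorem*}[\textbf{\ref{thick}}]
Each functorially finite torsion class equals $\T_\HH$ for exactly one thick subcategory $\HH$. This subcategory is generated by a presilting object and has enough projectives.
\end{theorem*}

The equivalence of (1) and (4) follows at once. Conditions (2) and (3) are handled by the bijection between cotorsion pairs and torsion classes, due to D.~Pauksztello and A.~Zvonareva \cite{PZ} in the complete case and to Garcia \cite{Gar24} in general. We prove it directly (Theorem~\ref{cotorsion}). We also recover the structure theorem of \cite{Gar24} for thick subcategories, whose original proof needs simple-minded collections and semibricks in addition to the tools above.

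\begin{theorem*}[\textbf{\ref{enough}}]
If $\Lambda$ is $g$-finite, then every thick subcategory of $\Kproj$ is generated by a presilting object and has enough projectives and enough injectives.
\end{theorem*}

Our method is adapted from work of C.~Ingalls and H.~Thomas \cite[Section 2.3]{IT}. They showed that, in a hereditary abelian category, the quotients of the objects of a wide subcategory form a torsion class, and in the finitely generated case they recovered the wide subcategory from the split projectives. The category $\Mod\Lambda$ need not be hereditary, but $\Kproj$ always is, and this suffices. The closest result in our setting is Garcia's earlier bijection between complete cotorsion pairs and thick subcategories with enough injectives \cite[Theorems 3.1 and 3.15]{Gar23}. Up to duality and $H^0$, the assignment $\HH\mapsto\T_\HH$ is the map $\iota$ of that paper, and the existence half of Theorem~\ref{thick} follows from that bijection. What shortens the proof of Theorem~\ref{main} is to apply Theorem~\ref{DIJ} directly to $\T_\HH$, with no finiteness assumption on $\HH$. In other directions, E.~Gupta \cite{Gup} studies cotorsion classes of $d$-term complexes, and E.~D.~B{\o}rve and M.~Kaipel \cite{BK} classify the thick subcategories that are generated by presilting objects.

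\section{Preliminaries}

This section fixes the terminology and collects the elementary properties of $H^0$ that we need. Modules are finite-dimensional right modules unless stated otherwise, and subcategories are full and closed under isomorphisms.

\subsection{Thick subcategories, cotorsion pairs and torsion classes}

We regard both $\Mod\Lambda$ and $\K=\Kproj$ as subcategories of $\D=\D^b(\Mod\Lambda)$, and we write $\Hom=\Hom_\D$ and $\EE(X,Y)=\Hom(X,Y[1])$. Thus $\K$ consists of the objects isomorphic to a complex of projective modules $X^{-1}\to X^0$. It is Hom-finite and Krull--Schmidt, and it is closed under extensions and direct summands in $\D$. Morphisms out of such a complex are homotopy classes of chain maps. In particular,
\begin{equation}\label{hereditary}
\Hom(X,Y[2])=0\qquad\text{for all }X,Y\in\K.
\end{equation}
A \textit{conflation} $\con{X}{Y}{Z}$ is a triangle $X\to Y\to Z\to X[1]$ with $X,Y,Z\in\K$, and its second morphism is called a \textit{deflation}. An object $U\in\K$ is \textit{presilting} if $\EE(U,U)=0$.

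\begin{definition}
A subcategory $\HH\subset\K$ is \textit{thick} if it contains $0$, is closed under direct summands, and contains the third term of any conflation with two terms in $\HH$. We write $\thi(U)$ for the smallest thick subcategory of $\K$ containing $U$.

A thick subcategory $\HH$ has \textit{enough projectives} if each $X\in\HH$ fits in a conflation $\con{X'}{U}{X}$ in $\HH$ with $\EE(U,\HH)=0$. Having \textit{enough injectives} is the dual condition.
\end{definition}

For $\Ss\subset\K$, put $\Ss^{\perp_1}=\{Y\in\K\mid\EE(\Ss,Y)=0\}$ and ${}^{\perp_1}\Ss=\{X\in\K\mid\EE(X,\Ss)=0\}$.

\begin{definition}\cite{PZ}
A \textit{cotorsion pair} is a pair $(\X,\Y)$ of subcategories of $\K$ with $\Y=\X^{\perp_1}$ and $\X={}^{\perp_1}\Y$. It is \textit{complete} if each $Z\in\K$ admits conflations $\con{Z}{Y}{X}$ and $\con{Y'}{X'}{Z}$ with $X,X'\in\X$ and $Y,Y'\in\Y$.
\end{definition}

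A morphism $a\colon Z\to Y$ is a \textit{left $\Y$-approximation} if $Y\in\Y$ and all morphisms from $Z$ to objects of $\Y$ factor through $a$. It is \textit{minimal} if every endomorphism $h$ of $Y$ with $ha=a$ is invertible. We use two standard consequences of the Krull--Schmidt property. If $\Y$ is closed under direct summands, a left $\Y$-approximation becomes minimal after a summand of its target is discarded. A finite direct sum of minimal morphisms is minimal.

A \textit{torsion class} is a subcategory $\T\subset\Mod\Lambda$ that contains $0$ and is closed under quotients and extensions. Let $\T^\perp$ be the class of modules $N$ with $\Hom(\T,N)=0$. Every module $M$ has a submodule $tM\in\T$ with $M/tM\in\T^\perp$, so $M\in\T$ if and only if $\Hom(M,\T^\perp)=0$. Since $tM\to M$ is always a right approximation, $\T$ is \textit{functorially finite} if and only if every module has a left $\T$-approximation.

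\subsection{The functor $H^0$}

Every module has a projective presentation, so $H^0\colon\K\to\Mod\Lambda$ is dense. A conflation $\con{X}{Y}{Z}$ gives an exact sequence
\begin{equation}\label{rightexact}
H^0(X)\to H^0(Y)\to H^0(Z)\to0.
\end{equation}

\begin{lemma}\label{H0}
Let $X,Y\in\K$ and $M\in\Mod\Lambda$.
\begin{enumerate}
\item[(a)] $\Hom(X,M)\simeq\Hom(H^0(X),M)$, and $\Hom(X,M[i])=0$ for $i\neq0,1$. The functor $\EE(X,-)$ is right exact on $\Mod\Lambda$.
\item[(b)] The canonical map $Y\to H^0(Y)$ induces $\EE(X,Y)\simeq\EE(X,H^0(Y))$, and $H^0\colon\K\to\Mod\Lambda$ is full.
\item[(c)] A morphism $f\colon X\to Y$ is a deflation if and only if $H^0(f)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $\Hom(X,M[i])$ are the cohomology of the complex
\begin{equation}\label{homcomplex}
\Hom(X^0,M)\to\Hom(X^{-1},M),
\end{equation}
placed in degrees $0$ and $1$. Its terms are exact in $M$, which gives (a). For (b), apply $\Hom(X,-)$ to the triangle $L[1]\to Y\to H^0(Y)\to L[2]$, where $L=H^{-1}(Y)$, and use (a).

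One implication of (c) is \eqref{rightexact}. For the other, $\Cone(f)[-1]$ is a complex $X^{-1}\to X^0\oplus Y^{-1}\to Y^0$ in degrees $-1,0,1$. If $H^0(f)$ is surjective, the last differential is surjective, hence split, and the complex lies in $\K$.
\end{proof}

The next lemma is a form of Auslander--Reiten duality; compare \cite[Proposition 2.4]{AIR}.

\begin{lemma}\label{transpose}
For each module $N$ there is $X_N\in\K$ such that, for all modules $M$, we have $\EE(X_N,M)=0$ if and only if $\Hom(M,N)=0$.
\end{lemma}

\begin{proof}
Let $Q_1\to Q_0$ be a projective presentation of the left module $DN=\Hom_\Bbbk(N,\Bbbk)$, and set $X_N=(Q_0^*\to Q_1^*)$, where $Q^*=\Hom_{\Lambda^{\mathrm{op}}}(Q,\Lambda)$. For $X=X_N$, the complex \eqref{homcomplex} is $M\otimes_\Lambda Q_1\to M\otimes_\Lambda Q_0$. Hence $\EE(X_N,M)\simeq M\otimes_\Lambda DN\simeq D\Hom(M,N)$.
\end{proof}

\section{Torsion classes and subcategories of $\Kproj$}

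We pass between $\K$ and $\Mod\Lambda$ by two constructions. For a subcategory $\HH\subset\K$ and a torsion class $\T$, put
\begin{align*}
\T_\HH&=\{M\in\Mod\Lambda\mid M\text{ is a quotient of }H^0(X)\text{ for some }X\in\HH\},\\
\Y_\T&=\{Y\in\K\mid H^0(Y)\in\T\}.
\end{align*}
We have $H^0(\Y_\T)=\T$. The subcategory $\Y_\T$ is closed under direct summands and, by \eqref{rightexact}, under extensions.

\subsection{The torsion class of an extension-closed subcategory}

The following is the analog of \cite[Proposition 2.13]{IT}. Its point is that no closure under extensions has to be taken in the definition of $\T_\HH$.

\begin{proposition}\label{key}
If $\HH\subset\K$ contains $0$ and is closed under extensions, then $\T_\HH$ is a torsion class.
\end{proposition}

\begin{proof}
Closure under quotients is clear. Let $0\to L\to M\to N\to0$ be exact, with class $\varepsilon\colon N\to L[1]$ and with $L,N\in\T_\HH$. Choose $X,Z\in\HH$ and morphisms $p\colon X\to L$ and $q\colon Z\to N$ that are surjective on $H^0$. By Lemma~\ref{H0}(a) and (b), $p$ induces a surjection
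\[\EE(Z,X)\simeq\EE(Z,H^0(X))\to\EE(Z,L).\]
Thus $\varepsilon q=p[1]\delta$ for some $\delta\in\EE(Z,X)$, and there is a morphism of triangles
\[
\begin{tikzcd}
X\arrow[r]\arrow[d,"p"]&Y\arrow[r]\arrow[d,"r"]&Z\arrow[r,"\delta"]\arrow[d,"q"]&X[1]\arrow[d,"{p[1]}"]\\
L\arrow[r]&M\arrow[r]&N\arrow[r,"\varepsilon"]&L[1]
\end{tikzcd}
\]
with $Y\in\HH$. The image of $H^0(r)$ contains $L$, and it maps onto $N$ by \eqref{rightexact}. So $H^0(r)$ is surjective and $M\in\T_\HH$.
\end{proof}

\subsection{The generator attached to a functorially finite torsion class}

We now lift to $\K$ the split projective modules of M.~Auslander and S.~O.~Smal{\o} \cite{AS}.

\begin{lemma}\label{split}
Let $\T$ be a functorially finite torsion class and $\Y=\Y_\T$. Every projective module $P$ has a minimal left $\Y$-approximation $a_P\colon P\to U_P$. For any such approximations the following hold.
\begin{enumerate}
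\item[(a)] Every deflation $Y\twoheadrightarrow U_P$ with $Y\in\Y$ splits.
\item[(b)] $\EE(U_P,\Y)=0$. In particular, $U_P$ is presilting.
\item[(c)] Every $Y\in\Y$ admits a deflation $U_\Lambda^{\,n}\twoheadrightarrow Y$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a left $\T$-approximation of $P$ as $P\to H^0(W)$ with $W\in\Y$. We have $\Hom(P,Y)\simeq\Hom(P,H^0(Y))$ for all $Y\in\K$, and $H^0$ is full. The corresponding morphism $P\to W$ is therefore a left $\Y$-approximation, which we can make minimal.

(a) Let $g\colon Y\twoheadrightarrow U_P$ be a deflation with $Y\in\Y$. Since $H^0(g)$ is surjective, $a_P=gb$ for some $b\colon P\to Y$. Since $a_P$ is an approximation, $b=sa_P$ for some $s\colon U_P\to Y$. By minimality $gs$ is invertible.

(b) An element of $\EE(U_P,Y)$ with $Y\in\Y$ is the class of a conflation $\con{Y}{Y'}{U_P}$. Here $Y'\in\Y$, so the conflation splits by (a).

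(c) Choose $\Lambda^n\to Y$ surjective on $H^0$, factor it through $U_\Lambda^{\,n}$, and apply Lemma~\ref{H0}(c).
\end{proof}

We call $U=U_\Lambda$ the \textit{generator attached to $\T$}. Part (a) applies to every power $U^n$, because $a_\Lambda^{\oplus n}$ is a minimal left $\Y$-approximation of $\Lambda^n$.

\section{Cotorsion pairs, thick subcategories and $g$-finiteness}

We compare first cotorsion pairs and then thick subcategories with torsion classes, for an arbitrary algebra $\Lambda$. The characterization of $g$-finiteness is then read off from Theorem~\ref{DIJ}.

\subsection{Cotorsion pairs correspond to torsion classes}

\begin{theorem}\cite{PZ}, \cite[Theorem 4.3]{Gar24}\label{cotorsion}
The maps $\T\mapsto({}^{\perp_1}\Y_\T,\Y_\T)$ and $(\X,\Y)\mapsto H^0(\Y)$ are mutually inverse bijections between torsion classes of $\Mod\Lambda$ and cotorsion pairs of $\K$. A torsion class is functorially finite if and only if its cotorsion pair is complete.
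\end{theorem}

\begin{proof}
A cotorsion pair is determined by its second component. The possible second components are the subcategories $\Ss^{\perp_1}$ with $\Ss\subset\K$, since $({}^{\perp_1}(\Ss^{\perp_1}))^{\perp_1}=\Ss^{\perp_1}$. By Lemma~\ref{H0}(a), the modules $M$ with $\EE(\Ss,M)=0$ form a torsion class $\T$, and $\Ss^{\perp_1}=\Y_\T$ by Lemma~\ref{H0}(b). Every torsion class $\T$ arises in this way: by Lemma~\ref{transpose}, take $\Ss=\{X_N\mid N\in\T^\perp\}$. As $H^0(\Y_\T)=\T$, the first claim follows.

Let $(\X,\Y)$ correspond to $\T$, and suppose that it is complete. Given a module $H^0(Z)$ with $Z\in\K$, take a conflation $\con{Z}{Y}{X}$ with $Y\in\Y$ and $X\in\X$. For $T\in\T$ we have $\EE(X,T)=0$, so $\Hom(Y,T)\to\Hom(Z,T)$ is surjective. By Lemma~\ref{H0}(a), $H^0(Z)\to H^0(Y)$ is a left $\T$-approximation.

Conversely, suppose that $\T$ is functorially finite. We follow the classical arguments of Wakamatsu and Salce. For a projective module $P$, the object $V_P=\Cone(a_P)$ is an extension of $P[1]$ by $U_P$, so it lies in $\K$. For $Y\in\Y$, the first map of the exact sequence
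\[\Hom(U_P,Y)\to\Hom(P,Y)\to\EE(V_P,Y)\to\EE(U_P,Y)=0\]
is surjective. Hence $V_P\in\X$. Now let $Z\in\K$, and take a triangle $Z[-1]\xrightarrow{e}P\xrightarrow{d}Q\to Z$ with $P$ and $Q$ projective modules. Put $Y=\Cone(a_Qd)$ and $X=\Cone(a_Pe)$. The octahedral axiom for these two composites yields conflations
\[\con{Z}{Y}{V_Q}\qquad\text{and}\qquad\con{Q}{X}{V_P}.\]
The module $H^0(Y)$ is a quotient of $H^0(U_Q)$, so $Y\in\Y$. Both $Q$ and $V_P$ lie in $\X$, so $X\in\X$. The first conflation above and the conflation $\con{U_P}{X}{Z}$ that defines $X$ show that $(\X,\Y)$ is complete.
\end{proof}

Both maps preserve inclusions of the classes $\T$ and $\Y$, so they are isomorphisms of lattices.

\subsection{A functorially finite torsion class determines its thick subcategory}

\begin{theorem}\label{thick}
Let $\T$ be a functorially finite torsion class and $U$ the generator attached to it. A thick subcategory $\HH\subset\K$ satisfies $\T_\HH=\T$ if and only if $\HH=\thi(U)$. In this case $\HH$ has enough projectives.
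\end{theorem}

\begin{proof}
Write $\Y=\Y_\T$. Suppose first that $\T_\HH=\T$, so that $\HH\subset\Y$. The module $H^0(U)$ is a quotient of $H^0(W)$ for some $W\in\HH$. By Lemma~\ref{H0}(b) and (c), the quotient map lifts to a deflation $W\twoheadrightarrow U$, which splits by Lemma~\ref{split}(a). Thus $U\in\HH$, and $\EE(U,\HH)=0$ by Lemma~\ref{split}(b).

Let $X\in\HH$. Using twice Lemma~\ref{split}(c) and the thickness of $\HH$, we obtain conflations
\[\con{X'}{U^n}{X}\qquad\text{and}\qquad\con{X''}{U^m}{X'}\]
in $\HH$. The first one shows that $\HH$ has enough projectives. It also gives an exact sequence
\[\EE(U^n,X'')\to\EE(X',X'')\to\Hom(X,X''[2]).\]
The left term vanishes because $X''\in\HH$, and the right term vanishes by \eqref{hereditary}. So the second conflation splits, $X'$ is a direct summand of $U^m$, and $X\in\thi(U)$. Hence $\HH=\thi(U)$.

Conversely, let $\HH=\thi(U)$. Lemma~\ref{split}(c) gives $\T\subset\T_\HH$, so it remains to show that each $X\in\HH$ lies in $\Y$. We use a universal extension in the manner of K.~Bongartz \cite{Bon}. Let $U^n\to X[1]$ be a morphism whose components form a basis of $\EE(U,X)$, and let
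\begin{equation}\label{universal}
\con{X}{Y}{U^n}
\end{equation}
be the corresponding conflation. Then $Y\in\HH$. The first map of the exact sequence
\[\Hom(U,U^n)\to\EE(U,X)\to\EE(U,Y)\to\EE(U,U^n)=0\]
is surjective, so $\EE(U,Y)=0$.

Put $N=H^0(Y)/tH^0(Y)\in\T^\perp$. By Lemma~\ref{H0}(a) and (b), we have $\Hom(U,N)=0$ because $H^0(U)\in\T$, and $\EE(U,N)=0$ because it is a quotient of $\EE(U,Y)$. Hence $U$ belongs to
\[\{Z\in\K\mid\Hom(Z,N[i])=0\text{ for all }i\in\mathbb{Z}\}.\]
This subcategory is thick by the long exact sequence of $\Hom$, so it contains $Y$. The surjection $H^0(Y)\to N$ is therefore zero, that is, $Y\in\Y$. Now \eqref{universal} splits by Lemma~\ref{split}(a), and $X$ lies in $\Y$ as a direct summand of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{cotorsion}, conditions (2) and (3) are equivalent to the conditions with the same numbers in Theorem~\ref{DIJ}, and hence to (1).

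By Proposition~\ref{key}, $\HH\mapsto\T_\HH$ maps thick subcategories to torsion classes. By Theorem~\ref{thick}, each functorially finite torsion class has exactly one preimage. If (4) holds, there are thus finitely many functorially finite torsion classes, and Theorem~\ref{DIJ} gives (1). If (1) holds, then by Theorem~\ref{DIJ} the torsion classes are all functorially finite and finite in number. The map is then a bijection onto a finite set, which gives (4).
\end{proof}

\begin{theorem}\cite[Theorems 4.14, 4.22 and 4.24]{Gar24}\label{enough}
If $\Lambda$ is $g$-finite, then every thick subcategory of $\K$ is generated by a presilting object and has enough projectives and enough injectives.
\end{theorem}

\begin{proof}
Let $\HH$ be thick. The torsion class $\T_\HH$ is functorially finite by Theorem~\ref{DIJ}. By Theorem~\ref{thick}, $\HH=\thi(U)$ with $U$ presilting, and $\HH$ has enough projectives.

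Applying $\Hom_\Lambda(-,\Lambda)$ termwise and shifting by $[1]$ defines a duality between $\K$ and $\K^{[-1,0]}(\proj\Lambda^{\mathrm{op}})$ that reverses conflations. It matches the thick subcategories of the two categories, so $\Lambda^{\mathrm{op}}$ is $g$-finite by Theorem~\ref{main}. The dual of $\HH$ therefore has enough projectives, which means that $\HH$ has enough injectives.
\end{proof}

\begin{example}
Let $\Lambda$ be the Kronecker algebra, and let $\HH$ be the additive closure of the projective resolutions of the modules in one tube. Then $\HH$ is thick and contains no non-zero presilting object. Accordingly, $\T_\HH$ is not functorially finite: it is the additive closure of the tube and the preinjective modules.
\end{example}

\begin{remark}
The abstract of \cite{Gar24} describes the existence of enough injectives and projectives in all thick subcategories as equivalent to $g$-finiteness. The theorems stated and proved in that paper give the implication in Theorem~\ref{enough}. We make no claim about its converse.
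\end{remark}

\end{document}
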